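% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\define\op#1{\operatorname{#1}}
\NoRunningHeads
\NoBlackBoxes
\topmatter
\title Quantitative Maximal Diameter Rigidity via Counting Short Loops
\endtitle
\abstract
Ren and Rong proved a quantitative form of Cheng's maximal diameter theorem: a complete $n$-manifold with $\op{Ric}\ge n-1$, diameter close to $\pi$ and Reifenberg local universal covers is bi-H\"older diffeomorphic to the unit sphere. We give a short proof, which uses neither Ricci flow nor the structure theory of collapsed manifolds. A volume count shows that the short loops at an endpoint of a diameter form a finite group, and a center of mass argument shows that this group is trivial. The Reifenberg condition is needed only at that endpoint, and the admissible defect of the diameter is linear in the Reifenberg radius.
\endabstract
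\endtopmatter
\document

\head 0. Introduction
\endhead

Among complete $n$-manifolds with $\op{Ric}\ge n-1$, the unit sphere $S^n_1$ has the largest volume and the largest diameter, and each of these properties characterizes it. A statement of this kind is called a maximal rigidity. Its quantitative version describes the manifolds on which the maximum is almost attained. We begin by recalling what is known for the volume and for the diameter.

Manifolds are connected and without boundary, and $n\ge 2$. We write $\Psi(\delta|n)$ for a non-negative function, which may change from line to line, that tends to $0$ as $\delta\to 0$ with $n$ fixed. A diffeomorphism is called $\tau$ bi-H\"older if both it and its inverse satisfy $d(f(x),f(y))\le e^\tau d(x,y)^{1-\tau}$.

\proclaim{Theorem 0.1} Let $M$ be a complete $n$-manifold with $\op{Ric}_M\ge n-1$.

\noindent {\rm (0.1.1) (Maximal volume rigidity)} We have $\op{vol}(M)\le \op{vol}(S^n_1)$, with equality only for $M=S^n_1$.

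\noindent {\rm (0.1.2) (Quantitative maximal volume rigidity, \cite{Co1}, \cite{CC2}; see also \cite{CJN}, \cite{WZ}, \cite{HP})} There is $\delta_0(n)>0$ such that if $\op{vol}(M)\ge (1-\delta)\op{vol}(S^n_1)$ with $\delta\le \delta_0(n)$, then $M$ is $\Psi(\delta|n)$ bi-H\"older diffeomorphic to $S^n_1$.
\endproclaim

\proclaim{Theorem 0.2} Let $M$ be a complete $n$-manifold with $\op{Ric}_M\ge n-1$.

\noindent {\rm (0.2.1) (\cite{My})} We have $\op{diam}(M)\le \pi$.

\noindent {\rm (0.2.2) (Maximal diameter rigidity, \cite{Che})} Equality holds only for $M=S^n_1$.
\endproclaim

The analogue of (0.1.2) for the diameter is false: Anderson (\cite{An1}) and Otsu (\cite{Ot}) found manifolds other than spheres with $\op{Ric}\ge n-1$ and diameter arbitrarily close to $\pi$. Under an additional lower bound on sectional curvature, Perelman (\cite{Pe}) recovered the topology of the sphere, although the metric need not be close to the round one.

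Ren and Rong recovered the metric as well, under a condition on local covers. A point $x$ of a Riemannian $n$-manifold is a $(\rho,\delta)$-Reifenberg point if
$$d_{\op{GH}}(B_r(x),\underline B^n_r(0))<\delta r\quad \text{for all } 0<r\le \rho,$$
where $\underline B^n_r(0)$ is the $r$-ball in $\Bbb R^n$. It is a $(\rho,\delta)$-local rewinding Reifenberg point (LRRP) if a lift $\tilde x$ of $x$ to the Riemannian universal cover $\widetilde{B_\rho(x)}$ is a $(\rho,\delta)$-Reifenberg point. By itself, this condition gives no lower bound on $\op{vol}(B_\rho(x))$.

\proclaim{Theorem 0.3} {\rm (\cite{RR, Theorem A})} For $n\ge 2$ and $0<\rho\le 1$ there are $\delta(n),\epsilon(n,\rho)>0$ with the following property. A complete $n$-manifold $M$ with $\op{Ric}_M\ge n-1$ and $\op{diam}(M)\ge \pi-\epsilon(n,\rho)$, all of whose points are $(\rho,\delta(n))$-LRRP, is $\Psi(\delta(n)|n)$ bi-H\"older diffeomorphic to $S^n_1$.

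Furthermore, for $0<\delta<\delta(n)$ there is $0<\epsilon(\delta,n,\rho)<\epsilon(n,\rho)$ such that if all points are $(\rho,\delta)$-LRRP and $\op{diam}(M)\ge \pi-\epsilon(\delta,n,\rho)$, then the diffeomorphism can be taken $\Psi(\delta|n,\rho)$ bi-H\"older.
\endproclaim

The difficulty in Theorem 0.3 is to show that $M$ is not collapsed; after that, it is reduced in \cite{RR} to (0.1.2). The non-collapsing proof in \cite{RR}, the only one we know of, determines the topology of a hypothetical collapsed $M$. It uses the canonical Reifenberg theorem (\cite{CJN}), local Ricci flow (\cite{HW}), nilpotent structures (\cite{CFG}) and, in a separate argument for $n=3$, stable collapsing (\cite{PRT}). Singular nilpotent fibrations under the LRRP condition have recently also been constructed through approximate groups (\cite{Wa}).

The purpose of this paper is to show that none of this structure is needed. We estimate $\op{vol}(M)$ directly, in all dimensions at once. The only tools are the Bishop-Gromov comparison and Colding's theorem that a ball is almost Euclidean exactly when its volume is. The result is somewhat stronger than Theorem 0.3.

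\proclaim{Theorem A} {\rm (Quantitative maximal diameter rigidity)} For each $n\ge 2$ there is $\delta(n)>0$ such that the following holds for all $0<\rho\le 1$ and $0<\delta\le \delta(n)$. If a complete $n$-manifold $M$ and two points $p,q\in M$ satisfy
$$\op{Ric}_M\ge n-1,\quad d(p,q)\ge \pi-\delta\rho,\quad p \text{ is a $(\rho,\delta)$-LRRP},$$
then $M$ is $\Psi(\delta|n)$ bi-H\"older diffeomorphic to $S^n_1$.
\endproclaim

Both parts of Theorem 0.3 follow, with $\epsilon(n,\rho)=\delta(n)\rho$ and $\epsilon(\delta,n,\rho)=\delta\rho$. Note that the bi-H\"older estimate does not depend on $\rho$.

We also obtain the version for space forms, \cite{RR, Theorem B}, with the same improvements.

\proclaim{Theorem B} {\rm (Spherical space forms)} After decreasing $\delta(n)$, the following holds. If the Riemannian universal cover of a complete $n$-manifold $M$ satisfies the hypotheses of Theorem A, then $M$ is $\Psi(\delta|n)$ bi-H\"older diffeomorphic to a spherical space form.
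\endproclaim

\remark{Remark \rm 0.4} Our argument relies on sharp volume comparison with $S^n_1$. We make no claim about the excess sphere theorem, \cite{RR, Theorem C}, in which the Ricci curvature may be negative.
\endremark

\vskip2mm

The sections are arranged as follows.

In Section 1, we state a volume estimate (Theorem 1.1), deduce Theorem A from it, and outline its proof.

In Section 2, we reduce Theorem 1.1 to Lemmas 2.2 and 2.3.

In Sections 3 and 4, we prove these two lemmas.

In Section 5, we deduce Theorem B.

\head 1. Proof of Theorem A (Assuming a Volume Estimate)
\endhead

Let $\omega_n=\op{vol}(\underline B^n_1(0))$. For $p\in M$ and $0<\rho\le 1$, let
$$\op{pr}: (\widetilde{B_\rho(p)},\tilde p)\to (B_\rho(p),p)$$
be the Riemannian universal cover. It is in general incomplete. However, unit speed geodesics from $\tilde p$ are lifts of geodesics from $p$, so they are defined on $[0,\rho)$. By the proof of the Hopf-Rinow theorem, $\bar B_r(\tilde p)$ is compact for every $r<\rho$. The Bishop-Gromov comparison holds for balls with compact closure, and we apply it only to such balls.

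\proclaim{Theorem 1.1} {\rm (Volume estimate)} For each $n\ge 2$ there are $\eta(n),C(n)>0$ such that the following holds for all $0<\rho\le 1$ and $\epsilon\ge 0$. If a complete $n$-manifold $M$ and $p,q\in M$ satisfy
$$\op{Ric}_M\ge n-1,\quad d(p,q)\ge \pi-\epsilon,\quad \theta:=\frac{\op{vol}(B_{\rho/4}(\tilde p))}{\omega_n(\rho/4)^n}\ge 1-\eta(n),$$
then
$$\frac{\op{vol}(M)}{\op{vol}(S^n_1)}\ge \theta-C(n)\frac \epsilon\rho.$$
\endproclaim

Apart from volume comparison and (0.1.2), the proof of Theorem A quotes only the following result.

\proclaim{Theorem 1.2} {\rm (\cite{Co2}, \cite{CC1}; cf. \cite{Ch})} Let $N$ be a Riemannian $n$-manifold with $\op{Ric}_N\ge 0$, and suppose that $\bar B_{3r}(x)\subset N$ is compact.

\noindent {\rm (1.2.1) (Volume convergence)} If $d_{\op{GH}}(B_r(x),\underline B^n_r(0))\le \delta r$, then
$$\op{vol}(B_r(x))\ge (1-\Psi(\delta|n))\omega_nr^n.$$

\noindent {\rm (1.2.2) (Almost maximal volume)} If $\op{vol}(B_{2r}(x))\ge (1-\delta)\omega_n(2r)^n$, then
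$$d_{\op{GH}}(B_r(x),\underline B^n_r(0))\le \Psi(\delta|n)r.$$
\endproclaim

These statements are often formulated for complete $N$. Their proofs take place inside the given compact ball, and the local form above is the one customarily used on local covers (e.g., in \cite{CRX}).

\demo{Proof of Theorem A by assuming Theorem 1.1}

Since $\bar B_{3\rho/4}(\tilde p)$ is compact and $\tilde p$ is a $(\rho,\delta)$-Reifenberg point, (1.2.1) with $r=\rho/4$ gives $\theta\ge 1-\Psi(\delta|n)$. For $\delta(n)$ small, Theorem 1.1 applies with $\epsilon=\delta\rho$, and
$$\frac{\op{vol}(M)}{\op{vol}(S^n_1)}\ge 1-\Psi(\delta|n)-C(n)\delta.$$
Theorem A now follows from (0.1.2).
\qed\enddemo

Let us outline the proof of Theorem 1.1. The diameter condition forces the ratio of $\op{vol}(B_r(p))$ to the volume of a spherical $r$-ball to be almost independent of $r$, for $r\gg \epsilon$. So it suffices to find one radius $s\gg\epsilon$ at which this ratio is close to $1$. This will be the case if $\op{pr}$ is injective on $B_s(\tilde p)$, which we prove in two steps.

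Step 1. Balls at $p$ already grow almost as fast as Bishop-Gromov permits, and balls at $\tilde p$ obey the same bound. Hence the number of sheets cannot double between two comparable scales. It follows that the short deck transformations form a finite group.

Step 2. On an almost Euclidean ball, a finite group of isometries with a small orbit has a fixed point. Deck transformations act freely, so the group in Step 1 is trivial.

\remark{Remark \rm 1.3} The ingredients have the following sources. Lemma 2.1 is the volume comparison behind the well-known second proof of (0.2.2) (\cite{Sh}, \cite{GP}). Ren and Rong use it to pass from non-collapsing to (0.1.2), and we follow them in this last step. Counting deck transformations by volume goes back to Milnor (\cite{Mi}) and Anderson (\cite{An2}). Obtaining a subgroup from growth by a factor less than $2$ is a familiar device in additive combinatorics.

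Step 2 is an approximate version of Cartan's center of mass argument (cf. \cite{GK}), combined with a standard point selection. Its closest precedents are the proof of Corollary 1.3 in \cite{RR}, where a center of mass in a Reifenberg chart excludes small cyclic orbits, and the results on free limit actions in \cite{CRX}. The new point is Step 1, which turns the non-collapsing problem into a fixed point problem.
\endremark

\head 2. Proof of Theorem 1.1 (I)
\endhead

Let $V(r)$ be the volume of an $r$-ball in $S^n_1$, $0<r\le \pi$. Then $V(r)+V(\pi-r)=V(\pi)$, and $V(r)/r^n$ is decreasing and bounded above by $\omega_n$. Put
$$\mu=\frac{\op{vol}(M)}{\op{vol}(S^n_1)}.$$

\proclaim{Lemma 2.1} {\rm (Volume at an endpoint)} Let $M$ be a complete $n$-manifold with $\op{Ric}_M\ge n-1$, and let $d(p,q)\ge \pi-\epsilon$. Then for $0<r<\pi-\epsilon$,
$$\mu V(r)\le \op{vol}(B_r(p))\le \mu V(r+\epsilon).$$
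\endproclaim

\demo{Proof} By (0.2.1) and Bishop-Gromov, $\op{vol}(B_r(x))\ge \mu V(r)$ for all $x\in M$ and $r\le \pi$. The balls $B_r(p)$ and $B_{\pi-\epsilon-r}(q)$ are disjoint, so
$$\op{vol}(B_r(p))\le \mu V(\pi)-\mu V(\pi-\epsilon-r)=\mu V(r+\epsilon).$$
\qed\enddemo

Let $\Gamma$ be the deck group of $\op{pr}$. It acts on $\widetilde{B_\rho(p)}$ freely and isometrically, and is transitive on each fiber. Put
$$|\gamma|=d(\tilde p,\gamma\tilde p),\qquad \Gamma(r)=\{\gamma\in \Gamma:\ |\gamma|<r\}.$$
The triangle inequality gives $|\gamma\gamma'|\le |\gamma|+|\gamma'|$, and clearly $|\gamma^{-1}|=|\gamma|$. Since $|\gamma|\le d(\tilde p,\gamma\tilde x)+d(\gamma\tilde x,\gamma\tilde p)$, we also have
$$\tilde x,\ \gamma\tilde x\in B_s(\tilde p)\quad \Longrightarrow\quad \gamma\in \Gamma(2s).\tag 2.1.1$$

\proclaim{Lemma 2.2} {\rm (Short loops form a group)} Let $M,p,q,\epsilon$ be as in Lemma 2.1, and let $0<\rho\le 1$. If
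$$0<s\le \frac \rho{100n},\qquad \epsilon\le \frac s{5n},$$
then $\Gamma(4s)$ is a finite subgroup of $\Gamma$.
\endproclaim

No regularity of the cover is assumed in Lemma 2.2.

\proclaim{Lemma 2.3} {\rm (Small orbits and fixed points)} There is $0<\eta(n)\le \frac 1{10n}$ with the following property. Let $N$ be a Riemannian $n$-manifold, and let $o\in N$ and $R>0$ satisfy
$$\op{Ric}_N\ge 0,\quad \bar B_R(o) \text{ is compact},\quad \op{vol}(B_R(o))\ge (1-\eta(n))\omega_nR^n.$$
If $H$ is a finite group of isometries of $N$ with $d(o,ho)\le \eta(n)R$ for all $h\in H$, then $H$ fixes a point of $N$.
\endproclaim

\demo{Proof of Theorem 1.1 by assuming Lemmas 2.2 and 2.3}

Take $\eta=\eta(n)$ from Lemma 2.3, and put
$$s=\frac{\eta\rho}{16},\qquad C(n)=\frac{80n}\eta.$$
Then $s\le \frac\rho{100n}$ and $C(n)\epsilon/\rho=5n\epsilon/s$. As $\theta\le 1$, there is nothing to prove unless $\epsilon\le \frac s{5n}$, which we now assume.

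By Lemma 2.2, $\Gamma(4s)$ is a finite group. Its elements move $\tilde p$ by less than $4s=\eta\rho/4$, so it has a fixed point by Lemma 2.3 with $o=\tilde p$ and $R=\rho/4$. The action is free, hence $\Gamma(4s)=\{e\}$.

By (2.1.1), the local isometry $\op{pr}$ maps $B_s(\tilde p)$ injectively into $B_s(p)$. Bishop-Gromov on the cover and Lemma 2.1 now give
$$\theta\omega_ns^n\le \op{vol}(B_s(\tilde p))\le \op{vol}(B_s(p))\le \mu V(s+\epsilon)\le \mu\omega_n(s+\epsilon)^n.$$
Therefore $\mu\ge \theta(1+\epsilon/s)^{-n}\ge \theta-n\epsilon/s\ge \theta-C(n)\epsilon/\rho$.
\qed\enddemo

\head 3. Proof of Theorem 1.1 (II)
\endhead

In this section we carry out Step 1.

\demo{Proof of Lemma 2.2}

Put $t=\rho/2$, so that $t+10s<\rho$. The volume of an open set $U$ in the cover is the integral of $\#(U\cap \op{pr}^{-1}(x))$ over $x\in B_\rho(p)$. We apply this to two balls.

Each $x\in B_t(p)$ has a lift $\tilde x\in B_t(\tilde p)$, obtained by lifting a minimal geodesic from $p$. The points $\gamma\tilde x$, $\gamma\in \Gamma(10s)$, are distinct and lie in $B_{t+10s}(\tilde p)$. Hence
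$$\#\Gamma(10s)\cdot \op{vol}(B_t(p))\le \op{vol}(B_{t+10s}(\tilde p)).\tag 3.1$$
In particular, $\Gamma(10s)$ is finite. On the other hand, $B_s(\tilde p)$ projects into $B_s(p)$, and by (2.1.1) it contains at most $\#\Gamma(2s)$ points of each fiber. Hence
$$\#\Gamma(2s)\cdot \op{vol}(B_s(p))\ge \op{vol}(B_s(\tilde p)).\tag 3.2$$

Divide (3.1) by (3.2), and use Bishop-Gromov at $\tilde p$ and Lemma 2.1 at $p$. The unknown factor $\mu$ cancels:
$$\split \frac{\#\Gamma(10s)}{\#\Gamma(2s)}&\le \frac{\op{vol}(B_{t+10s}(\tilde p))}{\op{vol}(B_s(\tilde p))}\cdot \frac{\op{vol}(B_s(p))}{\op{vol}(B_t(p))}\le \frac{V(t+10s)}{V(s)}\cdot \frac{V(s+\epsilon)}{V(t)}\\
&\le \left(1+\frac{10s}t\right)^n\left(1+\frac \epsilon s\right)^n\le \left(1+\frac 1{5n}\right)^{2n}<2.\endsplit \tag 3.3$$

Let $\gamma\in \Gamma(8s)$. The sets $\Gamma(2s)$ and $\gamma\Gamma(2s)$ both lie in $\Gamma(10s)$, and by (3.3) each contains more than half of its elements. So they meet: $\gamma\alpha=\beta$ for some $\alpha,\beta\in \Gamma(2s)$. Then $|\gamma|=|\beta\alpha^{-1}|<4s$. We have shown that
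$$\Gamma(4s)\cdot \Gamma(4s)\subseteq \Gamma(8s)\subseteq \Gamma(4s).$$
The finite set $\Gamma(4s)$ also contains $e$ and is closed under inverses, so it is a group.
\qed\enddemo

\head 4. Proof of Theorem 1.1 (III)
\endhead

In this section we carry out Step 2, which completes the proofs of Theorem 1.1 and Theorem A. We select an orbit that is nearly the smallest in its neighborhood. Unless it is a single point, its approximate center of mass has a much smaller orbit.

\demo{Proof of Lemma 2.3}

Rescale so that $R=1$. The constant $\eta=\eta(n)\le \frac 1{10n}\le \frac 1{20}$ will be fixed below. Let
$$D(z)=\max_{h\in H}d(z,hz),\qquad z\in N.$$
The continuous function $D(z)+\frac 14d(o,z)$ is at most $\eta$ at $o$, and exceeds $\eta$ outside the compact ball $\bar B_{4\eta}(o)$. So it attains its minimum over $N$ at a point $x$. Then $D(x)\le \eta$, $d(o,x)\le 4\eta$, and
$$D(y)\ge D(x)-\frac 14d(x,y)\quad \text{for all } y\in N.\tag 4.1$$
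We claim that $D(x)=0$. Suppose instead that $r=D(x)>0$.

The ball $\bar B_{4/5}(x)\subseteq \bar B_1(o)$ is compact, $12r<\frac 45$, and $8r<\frac 12$. Bishop-Gromov at $x$ and at $o$ gives
$$\frac{\op{vol}(B_{8r}(x))}{\omega_n(8r)^n}\ge \frac{\op{vol}(B_{1/2}(x))}{\omega_n2^{-n}}\ge \frac{\op{vol}(B_{1/2-4\eta}(o))}{\omega_n2^{-n}}\ge (1-\eta)(1-8\eta)^n.$$
By (1.2.2), $d_{\op{GH}}(B_{4r}(x),\underline B^n_{4r}(0))\le \Psi(\eta|n)r$.

Rescale once more so that $D(x)=1$; this preserves (4.1). Let $\tau=10^{-3}$. We fix $\eta(n)$ so small that the last estimate provides a map $\phi: B_4(x)\to \underline B^n_4(0)$ with $\tau$-dense image such that
$$\phi(x)=0,\qquad \big||\phi(z)-\phi(w)|-d(z,w)\big|\le \tau\quad \text{for all } z,w\in B_4(x).\tag 4.2$$
(A Gromov-Hausdorff approximation between these balls must send $x$ close to $0$, so we may arrange that $\phi(x)=0$.)

The orbit $Hx$ lies in $\bar B_1(x)$. Define
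$$b=\frac 1{\#H}\sum_{h\in H}\phi(hx),\qquad E(z)=\frac 1{\#H}\sum_{h\in H}d(z,hx)^2.$$
The function $E$ is $H$-invariant. For $v\in \Bbb R^n$ we have the identity
$$\frac 1{\#H}\sum_{h\in H}|v-\phi(hx)|^2=|v-b|^2+c,$$
where $c$ does not depend on $v$. If $z\in B_4(x)$, then $d(z,hx)<5$, and so (4.2) gives
$$\big|E(z)-|\phi(z)-b|^2-c\big|\le \tau(10+\tau)\le 11\tau.\tag 4.3$$

Since $|b|\le 1+\tau$, there is $y\in B_4(x)$ with $|\phi(y)-b|\le \tau$. Then $d(x,y)\le 1+3\tau<2$, and therefore $Hy\subset B_3(x)$. For $h\in H$, apply (4.3) at $y$ and at $hy$. As $E(hy)=E(y)$, we obtain
$$|\phi(hy)-b|^2\le |\phi(y)-b|^2+22\tau\le 23\tau.$$
By (4.2), $d(y,hy)\le 2\tau+\sqrt{23\tau}<\frac 12$ for all $h\in H$, that is, $D(y)<\frac 12$. But (4.1) gives $D(y)\ge 1-\frac 14d(x,y)>\frac 12$, a contradiction.

Hence $D(x)=0$, and $H$ fixes $x$.
\qed\enddemo

\head 5. Proof of Theorem B
\endhead

In \cite{RR}, Theorem B is deduced from Theorem A through a Ricci flow argument of \cite{CRX}, and the same deduction applies here. We give another one, based on the equivariance of the eigenfunction map (cf. \cite{Au}). It uses the following known results, which play no role in Sections 1--4.

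\proclaim{Theorem 5.1} {\rm (5.1.1) (Canonical diffeomorphism, \cite{WZ}, \cite{Pet})} Let $N$ be a closed $n$-manifold, $n\ge 3$, with $\op{Ric}_N\ge n-1$ and $\op{vol}(N)\ge (1-\delta)\op{vol}(S^n_1)$, where $\delta$ is small in terms of $n$. Let $f=(f_1,\dots,f_{n+1})$ consist of $L^2$-orthogonal eigenfunctions of equal norm for the first positive eigenvalues $\lambda_1\le \dots\le \lambda_{n+1}$. Then $F=f/|f|: N\to S^n_1$ is a well-defined diffeomorphism. With $\tau=\Psi(\delta|n)$, it changes distances by at most $\tau$, and
$$(1-\tau)d(x,y)^{1+\tau}\le d(F(x),F(y))\le (1+\tau)d(x,y)\quad \text{if } d(x,y)\le 1.$$
In particular, $F$ is $\Psi(\delta|n)$ bi-H\"older.

\noindent {\rm (5.1.2) (Stability, \cite{CC2}, \cite{CC3}, \cite{HP})} Suppose that closed $n$-manifolds $N_i$ with $\op{Ric}_{N_i}\ge -(n-1)$ converge in the Gromov-Hausdorff sense to a closed Riemannian $n$-manifold $X$. Then $\lambda_k(N_i)\to \lambda_k(X)$ for each $k$. For $i$ large, $N_i$ is $\tau_i$ bi-H\"older diffeomorphic to $X$, with $\tau_i\to 0$.
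\endproclaim

\demo{Proof of Theorem B}

Write $M=\tilde M/G$, where $G$ is the deck group of the universal cover. The proof of Theorem A gives $\op{vol}(\tilde M)\ge (1-\Psi(\delta|n))\op{vol}(S^n_1)$, and its conclusion gives $d_{\op{GH}}(\tilde M,S^n_1)\le \Psi(\delta|n)$.

Case 1. $n\ge 3$. By (5.1.2), for $\delta(n)$ small, $\lambda_{n+1}(\tilde M)$ is close to $n$ and $\lambda_{n+2}(\tilde M)$ is close to $2(n+1)$. So the span of $f_1,\dots,f_{n+1}$ is a sum of full eigenspaces, and $G$ acts on it orthogonally. Thus there is a homomorphism $\sigma: G\to O(n+1)$ such that the diffeomorphism in (5.1.1) satisfies
$$F(\gamma x)=\sigma(\gamma)F(x),\qquad \gamma\in G,\ x\in \tilde M.$$
Since $G$ acts freely, so does $\sigma(G)$, and $F$ descends to a diffeomorphism $M\to S^n_1/\sigma(G)$. Distances in both quotients are minima over orbits, so the H\"older bounds on $F$ and $F^{-1}$ descend too.

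Case 2. $n=2$. Here $\tilde M$ is a sphere, so $G$ has order at most $2$, and by Theorem A we may assume that the order is $2$. Consider any sequence of such surfaces $M_i=\tilde M_i/\{e,\gamma_i\}$ with $\delta_i\to 0$. By (5.1.2), it suffices to show that a subsequence converges to $S^2_1/\{\pm I\}$.

We have $\tilde M_i\to S^2_1$, and a subsequence of $\gamma_i$ converges to some $\gamma\in O(3)$ with $\gamma^2=I$. Fix $R>0$ with $V(R)>(1-\eta(2))\omega_2R^2$. For $i$ large, Bishop-Gromov shows that every $R$-ball in $\tilde M_i$ satisfies the volume hypothesis of Lemma 2.3. As $\gamma_i$ has no fixed point, it moves every point by more than $\eta(2)R$. Hence $\gamma$ has no fixed point on $S^2_1$. So $\gamma=-I$, and $M_i\to S^2_1/\{\pm I\}$ along the subsequence.
\qed\enddemo

\Refs
\widestnumber\key{CRX}

\ref\key An1\by M. T. Anderson\paper Metrics of positive Ricci curvature with large diameter\jour Manuscripta Math.\vol 68\yr 1990\pages 405--415\endref

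\ref\key An2\by M. T. Anderson\paper On the topology of complete manifolds of non-negative Ricci curvature\jour Topology\vol 29\yr 1990\pages 41--55\endref

\ref\key Au\by E. Aubry\paper Pincement sur le spectre et le volume en courbure de Ricci positive\jour Ann. Sci. \'Ecole Norm. Sup.\vol 38\yr 2005\pages 387--405\endref

\ref\key Ch\by J. Cheeger\book Degeneration of Riemannian metrics under Ricci curvature bounds\publ Lezioni Fermiane, Scuola Normale Superiore, Pisa\yr 2001\endref

\ref\key CC1\by J. Cheeger and T. H. Colding\paper Lower bounds on Ricci curvature and the almost rigidity of warped products\jour Ann. of Math.\vol 144\yr 1996\pages 189--237\endref

\ref\key CC2\by J. Cheeger and T. H. Colding\paper On the structure of spaces with Ricci curvature bounded below. I\jour J. Differential Geom.\vol 46\yr 1997\pages 406--480\endref

\ref\key CC3\by J. Cheeger and T. H. Colding\paper On the structure of spaces with Ricci curvature bounded below. III\jour J. Differential Geom.\vol 54\yr 2000\pages 37--74\endref

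\ref\key CFG\by J. Cheeger, K. Fukaya and M. Gromov\paper Nilpotent structures and invariant metrics on collapsed manifolds\jour J. Amer. Math. Soc.\vol 5\yr 1992\pages 327--372\endref

\ref\key CJN\by J. Cheeger, W. Jiang and A. Naber\paper Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below\jour Ann. of Math.\vol 193\yr 2021\pages 407--538\endref

\ref\key CRX\by L. Chen, X. Rong and S. Xu\paper Quantitative volume space form rigidity under lower Ricci curvature bound I\jour J. Differential Geom.\vol 113\yr 2019\pages 227--272\endref

\ref\key Che\by S. Y. Cheng\paper Eigenvalue comparison theorems and its geometric applications\jour Math. Z.\vol 143\yr 1975\pages 289--297\endref

\ref\key Co1\by T. H. Colding\paper Shape of manifolds with positive Ricci curvature\jour Invent. Math.\vol 124\yr 1996\pages 175--191\endref

\ref\key Co2\by T. H. Colding\paper Ricci curvature and volume convergence\jour Ann. of Math.\vol 145\yr 1997\pages 477--501\endref

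\ref\key GK\by K. Grove and H. Karcher\paper How to conjugate $C^1$-close group actions\jour Math. Z.\vol 132\yr 1973\pages 11--20\endref

\ref\key GP\by K. Grove and P. Petersen\paper A pinching theorem for homotopy spheres\jour J. Amer. Math. Soc.\vol 3\yr 1990\pages 671--677\endref

\ref\key HP\by S. Honda and Y. Peng\paper A note on the topological stability theorem from RCD spaces to Riemannian manifolds\jour Manuscripta Math.\vol 172\yr 2023\endref

\ref\key HW\by S. Huang and B. Wang\paper Ricci flow smoothing for locally collapsing manifolds\jour Calc. Var. Partial Differential Equations\vol 61\yr 2022\endref

\ref\key Mi\by J. Milnor\paper A note on curvature and fundamental group\jour J. Differential Geom.\vol 2\yr 1968\pages 1--7\endref

\ref\key My\by S. B. Myers\paper Riemannian manifolds with positive mean curvature\jour Duke Math. J.\vol 8\yr 1941\pages 401--404\endref

\ref\key Ot\by Y. Otsu\paper On manifolds of positive Ricci curvature with large diameter\jour Math. Z.\vol 206\yr 1991\pages 255--264\endref

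\ref\key Pe\by G. Perelman\paper A diameter sphere theorem for manifolds of positive Ricci curvature\jour Math. Z.\vol 218\yr 1995\pages 595--596\endref

\ref\key Pet\by P. Petersen\paper On eigenvalue pinching in positive Ricci curvature\jour Invent. Math.\vol 138\yr 1999\pages 1--21\finalinfo Erratum, ibid. 155 (2004)\endref

\ref\key PRT\by A. Petrunin, X. Rong and W. Tuschmann\paper Collapsing vs. positive pinching\jour Geom. Funct. Anal.\vol 9\yr 1999\pages 699--735\endref

\ref\key RR\by T. Ren and X. Rong\paper Quantitative maximal diameter rigidity of positive Ricci curvature\jour arXiv:2308.01592\yr 2023\endref

\ref\key Sh\by K. Shiohama\paper A sphere theorem for manifolds of positive Ricci curvature\jour Trans. Amer. Math. Soc.\vol 275\yr 1983\pages 811--819\endref

\ref\key WZ\by B. Wang and X. Zhao\paper Canonical diffeomorphisms of manifolds near spheres\jour J. Geom. Anal.\vol 33\yr 2023\finalinfo arXiv:2109.14803\endref

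\ref\key Wa\by J. Wang\paper Fibrations and nilpotent collapsing structure\jour arXiv:2611.23726\yr 2026\endref

\endRefs
\enddocument
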